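\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{\mathbf{ord}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ch}{\mathcal{H}}

\title{On the classification and existence of\\ quasi-elliptic rings of commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

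\begin{abstract}
Zheglov related quasi-elliptic rings in a completed ring of partial differential operators in two variables to projective geometric data, assuming a growth condition, strong admissibility and finite generation. We classify all quasi-elliptic rings by geometric data, in any number of variables and without these three assumptions. Over an algebraically closed field we also determine which finitely generated algebras occur. In $n\ge2$ variables they are exactly the domains of dimension at least $n$ that have a divisorial valuation of finite volume. In two variables the growth condition can be met exactly when the dimension is two. Examples show that projective data do not suffice even under the three assumptions.
\end{abstract}

\section{Introduction}

Commutative rings of ordinary differential operators are governed by algebraic curves. This goes back to Burchnall and Chaundy \cite{BC} and took its modern form in the works of Krichever \cite{Kr}, Mumford \cite{Mum} and Mulase \cite{Mu}. A commutative ring containing a monic operator of positive order is the ring of functions on a projective curve with one smooth point removed. Up to conjugation, it is recovered from a torsion free sheaf with $H^0=H^1=0$ and formal trivializations at that point. Conversely, every such pointed curve over an algebraically closed field carries a suitable sheaf. The theory thus classifies the rings and also tells which algebras occur.

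Building on ideas of Parshin \cite{Pa} and Osipov \cite{Os}, Zheglov \cite{Z1} developed a theory in two variables for the \emph{quasi-elliptic} subrings of a completion $\hat D$ of the ring of partial differential operators. His main theorem \cite[Theorem 3.4]{Z1} concerns quasi-elliptic rings which
\begin{itemize}
\item satisfy a growth condition (they are \emph{$1$-quasi-elliptic}),
\item are strongly admissible, and
\item are finitely generated.
\end{itemize}
It matches them with data consisting of a projective surface, an irreducible ample curve, a regular point, a quasi-coherent sheaf and formal trivializations. Extensions to more variables and to schemes not of finite type are proposed in \cite[Introduction and Remark 3.10]{Z1}.

These data were studied further in \cite{KOZ,KZ,KuZ,BZ}. Whether a given surface occurs is investigated in \cite{KZ,KuZ} for coherent sheaves of rank one, where the curve must have self-intersection $1$. In any number of variables, rings with the growth condition are classified by Schur pairs in \cite{Z2}, which also reports an announced description by projective data.

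\bigskip

In this paper we remove all three assumptions, in any number $n$ of variables. Theorem \ref{main} gives a bijection between the equivalence classes of \emph{all} quasi-elliptic rings and the isomorphism classes of geometric data. The data live on schemes that are affine over $\mathbb P^1$, and the only global condition on the sheaf is again $H^0=H^1=0$.

We then find the range of the classification over an algebraically closed field. A divisorial valuation $v$ of a finitely generated domain $A$ of dimension $d$ is said to have \emph{finite volume} if
$$\dim\{a\in A: v(a)\ge -j\}=O(j^d).$$
For $n\ge 2$, a finitely generated algebra is isomorphic to a quasi-elliptic ring in $n$ variables if and only if it is a domain of dimension $d\ge n$ with such a valuation (Theorem \ref{all}). The ring can then be chosen maximal commutative, with spectral module of rank one. In particular the dimension may exceed the number of variables.

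The growth condition forces $d=n$. For $n=2$, the setting of \cite{Z1}, it imposes nothing more: the affine surfaces that occur are exactly those whose normalization is the complement of an irreducible curve in a normal proper algebraic space (Corollary \ref{surfaces}). For every $n$, over an uncountable field, the complement of any irreducible ample divisor in a normal projective $n$-fold is the spectrum of a maximal $1$-quasi-elliptic ring (Theorem \ref{growth}).

Leaving the projective setting is unavoidable. Example \ref{glued} is a ring that satisfies all three assumptions, but whose spectrum has no compactification of the kind required in \cite{Z1}. So \cite[Theorem 3.4]{Z1} needs an additional hypothesis. Our proofs do not use that theorem.

Two limits should be stated. For $1$-quasi-elliptic rings in $n\ge3$ variables we do not decide whether finite volume alone is sufficient for existence. Also, the rings we construct lie in $\hat D$, and we do not claim that they consist of differential operators or that their spectral modules are finitely generated.

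\bigskip

Section 2 contains the Schur--Sato theory we need. Section 3 passes from rings to Schur pairs and then to geometric data, following the plan of \cite{Mu,Z1}. Section 4 proves the existence theorems. Its main tool is a construction of modules with simple poles along infinitely many fibres of one function. Section 5 gives examples.

\section{Schur--Sato theory without growth conditions}

The lemmas of this section are variants of results in \cite[\S2]{Z1} and \cite{Z2}. We prove them because we need them for all $n$ and without bounds on growth.

\subsection{General setting}

Throughout, $k$ is a field of characteristic zero, rings are $k$-algebras, and $n\ge1$. Let $\hat D'$ be the ring of series $\sum_\beta a_\beta\partial_1^{\beta_1}\cdots\partial_{n-1}^{\beta_{n-1}}$ whose coefficients $a_\beta\in k[[x_1,\dots,x_n]]$ tend to zero in the adic topology. As in \cite[\S2.1.5]{Z1}, put
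$$\hat D=\hat D'[\partial_n],\qquad \hat E=\hat D'((\partial_n^{-1})).$$
The \emph{order} $\ord$ and the \emph{leading coefficient} are taken with respect to $\partial_n$. Let $G$ be the group of operators of order zero with invertible leading coefficient.

Write $\xi_i=\partial_i$ for $i<n$, $z=\partial_n^{-1}$ and $\zeta=(\xi_1,\dots,\xi_{n-1},z^{-1})$. The operators with constant coefficients form the ring $L=k[\xi]((z))$. Put
$$\Lambda=k[\xi][[z]],\qquad N=z\Lambda,\qquad F=k[\xi,z^{-1}],$$
so that $L=F\oplus N$. The units of $L$ are the series with leading coefficient in $k^\times$.

The elements of $\hat E$ are exactly the sums $T=\sum_{\gamma\in\mathbb N^n}x^\gamma t_\gamma$ with $t_\gamma\in L$ of bounded order. The identification $L=\hat E/\sum x_i\hat E$ gives a right action
\begin{equation}\label{act}
w\circ T=\sum_\gamma t_\gamma\,\frac{\partial^{|\gamma|} w}{\partial\zeta^\gamma},\qquad w\in L .
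\end{equation}
The group $G$ preserves $N$ and $\Lambda$. For $\delta\in\mathbb N^n$ we have
\begin{equation}\label{tri}
\zeta^\delta\circ T=\delta!\,t_\delta+\sum_{\gamma\le\delta,\ \gamma\ne\delta}\frac{\delta!}{(\delta-\gamma)!}\,\zeta^{\delta-\gamma}t_\gamma .
\end{equation}
Induction on $|\delta|$ in \eqref{tri} gives three facts. The action is faithful. An operator $T$ lies in $\hat D$ if and only if $F\circ T\subset F$. Every linear endomorphism of $k[\xi]$ is given by a unique element of the ring $\cm\subset\hat D'$ of operators independent of $x_n$.

To measure growth, put $\deg\xi_i=1$ and $\deg z=-1$, and let $\deg w$ be the supremum of the degrees of the monomials of $w\in L$. Put
$$\Ord T=\sup_\gamma(\deg t_\gamma-|\gamma|).$$
By \eqref{act} and \eqref{tri}, $\Ord T\le e$ if and only if $T$ raises degrees by at most $e$. Hence $\Ord(TT')\le\Ord T+\Ord T'$.

\subsection{The Sato theorem}

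\begin{lemma}\label{sato}
If $L=W\oplus N$, then $W=F\circ S$ for some $S\in G$ with leading coefficient $1$. If the projection $F\to W$ along $N$ does not raise degrees, then $\Ord S^{\pm1}\le0$.
\end{lemma}

\begin{proof}
Write $S=1+\sum x^\gamma s_\gamma$ with $s_\gamma\in N$. By \eqref{tri}, the conditions $\zeta^\delta\circ S\in W$ determine the $s_\delta$ recursively. Then $F\circ S\subset W$. Both spaces are complements of $N$, so they are equal.

Under the additional hypothesis, neither projection of $L=W\oplus N$ raises degrees. The recursion then gives $\deg s_\delta\le|\delta|$, that is, $\Ord S\le 0$. The same bound follows for $S^{-1}=\sum_j(1-S)^j$.
\end{proof}

Let $\ch$ be the group of continuous automorphisms $h$ of $\Lambda$ with $h(z)\equiv z\bmod z^2$. They extend to $L$.

\begin{lemma}\label{taylor}
For $h\in\ch$ and $g\in\Lambda^\times$ there is $T\in G$ such that $w\circ T=g\,h(w)$ and $T^{-1}wT=h(w)$ for all $w\in L$.
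\end{lemma}

\begin{proof}
All the differences $h(\zeta_i)-\zeta_i$ lie in $\Lambda$. So $T=\sum_\gamma x^\gamma g\,(h(\zeta)-\zeta)^\gamma/\gamma!$ has order at most zero, and \eqref{act} is Taylor's formula for $g\,h(w)$. The inverse map has the same form, so $T\in G$. Finally, $wT$ and $Th(w)$ act identically on $L$.
\end{proof}

\subsection{Quasi-elliptic rings}

\begin{defin}\label{qe}
A commutative ring $B\subset\hat D$ is \emph{quasi-elliptic} if it contains operators
$$P=\partial_n^m+\dots\quad(m\ge1),\qquad Q_i=(\partial_i+g_i)\partial_n^{l_i}+\dots\quad(1\le i<n),$$
where the dots are terms of lower order and $g_i\in\hat D'$ involves no derivations other than $\partial_1,\dots,\partial_{i-1}$. It is \emph{$1$-quasi-elliptic} if these can be chosen with $\Ord P=m$ and $\Ord Q_i=l_i+1$. Two quasi-elliptic rings are \emph{equivalent} if they are conjugate by a unit of $\hat D'$. The $B$-module $F$ is the \emph{spectral module} of $B$.
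\end{defin}

For $n=2$ compare \cite[Definitions 2.18 and 3.4]{Z1}.

\begin{lemma}\label{schur}
There is $S\in G$ with $S^{-1}PS=z^{-m}$ and $S^{-1}Q_iS=\xi_iz^{-l_i}$. The common centralizer of these $n$ elements of $L$ in $\hat E$ is $L$.
\end{lemma}

\begin{proof}
We have $\hat D'=\cm[[x_n]]$. A prime will denote the derivative in $x_n$. Let $a$ be the coefficient of $\partial_n^{m-1}$ in $P$. It is removed by conjugation with the solution of $ms'=-as$, $s|_{x_n=0}=1$. If then $P=\partial_n^m+a\partial_n^{m-1-j}+\dots$ with $j\ge1$, conjugation with $1+s\partial_n^{-j}$, where $ms'=-a$, removes this term. The product of these operators converges to $S_1\in G$ with $S_1^{-1}PS_1=\partial_n^m$.

If $T=\sum a_j\partial_n^j$ and $j$ is the largest index with $a_j'\neq0$, then $[\partial_n^m,T]$ has leading coefficient $ma_j'$. So the centralizer of $\partial_n^m$ is $\cm((z))$. Therefore the commuting operators $Y_i=S_1^{-1}Q_iS_1z^{l_i}$ lie in $\cm[[z]]$, and $Y_i\equiv\partial_i+g_i|_{x_n=0}\bmod z$.

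The operator $g_i|_{x_n=0}$ preserves $k[\xi_1,\dots,\xi_i]$ and does not raise the degree in $\xi_i$. By induction on $i$, the elements $1\circ Y_1^{\beta_1}\cdots Y_i^{\beta_i}$ reduce modulo $z$ to a basis of $k[\xi_1,\dots,\xi_i]$. Hence the rule $\xi^\beta\circ S_2=1\circ Y^\beta$ defines a unit $S_2\in\cm[[z]]$, and $\xi_iS_2=S_2Y_i$. Take $S=S_1S_2^{-1}$.

An element of $\cm((z))$ commuting with all $\xi_i$ acts $L$-linearly on $L$, so it belongs to $L$.
\end{proof}

\section{Classification of quasi-elliptic rings}

\subsection{Classification by Schur pairs}

\begin{defin}
A \emph{Schur pair} $(A,W)$ consists of a subring $A\subset L$ and an $A$-submodule $W\subset L$ with $L=W\oplus N$. The ring $A$ is required to contain a unit of $L$ of positive order, and $n-1$ elements whose leading coefficients generate $k[\xi]$. The pairs $(A,W)$ and $(h(A),g\,h(W))$, where $h\in\ch$ and $g\in\Lambda^\times$, are called \emph{isomorphic}.
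\end{defin}

Since $W$ contains an element of order zero, every Schur pair satisfies $A\cap N=0$. For $n=2$ the following bijection is indicated in \cite[Remark 3.1]{Z1}.

\begin{prop}\label{pairs}
Equivalence classes of quasi-elliptic rings correspond bijectively to isomorphism classes of Schur pairs, by the rule $A=S^{-1}BS$, $W=F\circ S$ with $S\in G$. The ring $B$ is maximal commutative in $\hat D$ if and only if $A=\{a\in L:aW\subset W\}$.
\end{prop}

\begin{proof}
The operator $S$ of Lemma \ref{schur} gives a Schur pair $(A,W)$. Suppose that $ST$, with $T\in G$, also conjugates $B$ into $L$. Then $TLT^{-1}$ commutes with $A$, so $TLT^{-1}\subset L$. Equality holds because $L$ is its own centralizer. Thus $h(w)=T^{-1}wT$ defines an element of $\ch$. Moreover $w\circ T=(1\circ T)h(w)$, and $1\circ T\in\Lambda^\times$ because $T$ is bijective on $\Lambda$. So the class of the pair depends only on $B$. Units of $\hat D'$ preserve $F$, so it depends only on the class of $B$.

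Conversely, let $(A,W)$ be a Schur pair. After an automorphism of $k[\xi]$, the ring $A$ contains elements with leading coefficients $\xi_1,\dots,\xi_{n-1}$. Take $S$ from Lemma \ref{sato}. Then $B=SAS^{-1}$ preserves $F$, so $B\subset\hat D$. It is quasi-elliptic, since conjugation by $S$ keeps leading terms.

Suppose that $(B,S)$ and $(B',S')$ give isomorphic pairs, and let $T$ realize the isomorphism as in Lemma \ref{taylor}. Then $s=STS'^{-1}\in G$ maps $F$ onto $F$. Hence $s$ is a unit of $\hat D'$, and $B'=s^{-1}Bs$.

Finally, the centralizer of $B$ in $\hat E$ is $SLS^{-1}$, and $SaS^{-1}\in\hat D$ if and only if $aW\subset W$.
\end{proof}

\subsection{Schur pairs and geometric data}

\begin{defin}\label{data}
A \emph{geometric datum} $(X,E,\cf,\pi,\phi)$ consists of the following.
\begin{enumerate}
\item An integral $k$-scheme $X$ and a closed subset $E\ne X$, for which there is an affine morphism $p:X\to\mathbb P^1$ with $p^{-1}(\infty)=E$ as a set. We put $f=1/p$ and $X^+=p^{-1}(\mathbb P^1\setminus0)$, and write $\hat\co$, $\hat\cf$ for the $f$-adic completions of $\co_X(X^+)$, $\cf(X^+)$.
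\item A homomorphism $\pi:\hat\co\to\Lambda$ such that $\pi(f)\in z^m\Lambda^\times$ for some $m\ge1$, the map $\hat\co/f\hat\co\to\Lambda/z^m\Lambda$ is injective, and $\pi(\hat\co)$ contains $n-1$ elements whose leading coefficients generate $k[\xi]$.
\item A torsion free quasi-coherent sheaf $\cf$ on $X$ with $H^0(X,\cf)=H^1(X,\cf)=0$.
\item An isomorphism of $\hat\co$-modules $\phi:\hat\cf\to N$.
\end{enumerate}
An \emph{isomorphism} of data is an isomorphism of the triples $(X,E,\cf)$ under which $\pi'=h\pi$ and $\phi'=g\cdot h\phi$ for some $h\in\ch$ and $g\in\Lambda^\times$.
\end{defin}

The morphism $p$ is not part of the datum. The completions do not depend on it, because for two choices each fibre over $\infty$ is contained in a multiple of the other.

\begin{theo}\label{main}
For every $n\ge1$ there is a natural bijection between the equivalence classes of quasi-elliptic rings $B\subset\hat D$ and the isomorphism classes of geometric data. Under it $X\setminus E\simeq\Spec B$, and $H^0(X\setminus E,\cf)$ is the spectral module.
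\end{theo}

\begin{proof}
By Proposition \ref{pairs} it suffices to match data with Schur pairs.

\emph{From data to pairs.} Let $A,W$ be the sections of $\co_X,\cf$ over $X\setminus E$, and let $A^+,W^+$ be those over $X^+$. Then $\pi$ and $\phi$ map $A[1/p]=A^+[1/f]$ and $W[1/p]=W^+[1/f]$ to $L$. Completion along a principal ideal does not change the quotients by its powers. So $\phi$ induces $W^+/f^jW^+\simeq N/z^{mj}N$ for all $j$, and hence
$$W[1/p]/W^+\simeq L/N .$$
In the same way $A[1/p]/A^+\to L/\Lambda$ is injective.

The \v Cech complex of the affine cover $\{X\setminus E,X^+\}$ shows that $H^0(X,\cf)$ and $H^1(X,\cf)$ are the kernel and cokernel of $W\to L/N$. Thus they vanish exactly when $W$ embeds in $L$ as a complement of $N$. Since $W$ is torsion free and nonzero, $A$ embeds in $L$ too, and
\begin{equation}\label{plus}
A^+=A[1/p]\cap\Lambda,\qquad W^+=W[1/p]\cap N .
\end{equation}
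The element $p\in A$ is a unit of $L$ of order $m$. Approximate the $n-1$ elements of item 2 by elements of $A^+$, and multiply by a power of $p$. This gives elements of $A$ with the same leading coefficients up to constants. So $(A,W)$ is a Schur pair.

\emph{From pairs to data.} Choose $p\in A$ which is a unit of $L$ of order $m\ge1$, and define $A^+,W^+$ by \eqref{plus}. Then $A^+[1/f]=A[1/p]$ and $W^+[1/f]=W[1/p]$. Gluing $\Spec A$ to $\Spec A^+$ gives $X$ with an affine morphism to $\mathbb P^1$. Gluing $W$ to $W^+$ gives $\cf$.

The maps $A^+/f^jA^+\to\Lambda/f^j\Lambda$ and $W^+/f^jW^+\to N/f^jN$ are injective by \eqref{plus}. The second is surjective because $L=f^jW\oplus f^jN$. This provides $\pi$ and $\phi$. The \v Cech computation above gives item 3.

The result does not depend on $p$. Replacing $p$ by a power changes nothing in \eqref{plus}, so let $p'$ be another choice with the same leading term. Then $e=p'/p\in A^+$ satisfies $(e-1)^m\in fA^+$, so $e$ has no zero on $E$. Hence $X$ is covered by $\Spec A$ and the spectrum of
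$$A^+[1/e]=A[1/pp']\cap\Lambda .$$
This description is symmetric in $p$ and $p'$, and the same holds for $\cf$.

By \eqref{plus} the two constructions are mutually inverse. The two notions of isomorphism agree by definition.
\end{proof}

When there are monic operators of coprime orders, the formal trivializations can be omitted, as in \cite{Mum}.

\begin{corol}
The classes of quasi-elliptic rings containing operators of coprime orders with leading coefficient $1$ correspond bijectively to the isomorphism classes of quadruples $(X,E,\cf,\tau)$ of the following kind. The triple $(X,E,\cf)$ satisfies items 1 and 3 of Definition \ref{data}; the reduced scheme $E$ is a Cartier divisor isomorphic to $\mathbb A^{n-1}$; the sheaf $\cf|_E$ is invertible; and $\tau$ generates the conormal sheaf of $E$.
\end{corol}

\begin{proof}
The condition on the ring says that $A[1/p]$ contains an element $t$ with leading term $z$. Then every monomial in $\xi,z^{\pm1}$ is a leading term in $A[1/p]$. So the condition holds exactly when $\pi$ is bijective. In that case the ideal of $E$ is $(t,f)$, and $t^m/f\in A^+$ has no zero on $E$. Thus $t$ is an equation of $E$ near $E$, and we take its class for $\tau$.

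Conversely, given a quadruple, lift $\tau$, coordinates on $E$, and a generator of $\cf|_E$. The lifts determine isomorphisms $\pi$ and $\phi$, as one checks on associated graded objects. Two choices differ by a pair $(h,g)$.
\end{proof}

In the expected cases the scheme $X$ is an ordinary variety.

\begin{prop}
If $B$ is finitely generated, integrally closed and of dimension $n$, then $X$ is a normal variety.
\end{prop}

\begin{proof}
Take $A$ from Lemma \ref{schur}, with $f=z^m$, and let $K$ be its field of fractions. The ring $A^+$ is integrally closed and contains $R_1=k[f,\xi_1^m,\dots,\xi_{n-1}^m]$. So it contains the integral closure $R$ of $R_1$ in $K$, which is finite over $R_1$.

By excellence, the $f$-adic completion of $R$ is a product of normal domains. They are finite and torsion free over the completion of $R_1$. Hence one factor $R'$ embeds in $\Lambda$, and $\Lambda$ is finite over $R'$. This factor corresponds to a connected component $E'$ of $\{f=0\}\subset\Spec R$, and $E$ maps into $E'$.

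Let $\Sigma\subset R$ consist of the elements without zeros on $E'$. Then $R'$ is faithfully flat over $\Sigma^{-1}R$, so
$$A^+\subset K\cap\Lambda=K\cap R'=\Sigma^{-1}R .$$
Choose $g\in\Sigma$ which vanishes on the other components of $\{f=0\}$ and satisfies $A\subset R[1/fg]$. Every element of $A^+$ is then regular on $\Spec R[1/g]$, so $A^+[1/g]=R[1/g]$. Thus $X=\Spec A\cup\Spec R[1/g]$.
\end{proof}

\begin{nt}
The local parameters $u,t$ of \cite{Z1} are $u=\xi_1z$ and $t=z$, and $k[[u,t]]\cap z^j\Lambda=(u,t)^j$. So when a ring has a projective datum, our $X$ is a weighted blow-up of the projective surface at the marked point, with the strict transform of the ample curve removed. The set $E$ is what remains of the exceptional curve.
\end{nt}

\section{Existence of rings with a given spectrum}

From now on $k$ is algebraically closed and $n\ge2$.

\subsection{Valuations of finite volume}

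Let $A$ be a finitely generated domain of dimension $d$ with field of fractions $K$. Let $v$ be a divisorial valuation, that is, the order of vanishing along a prime divisor $C$ on a normal model of $K$. Put $A_j=\{a\in A:v(a)\ge-j\}$. Recall that $v$ has \emph{finite volume} if $\dim A_j=O(j^d)$. Then $A_0=k$, since $A_0$ is a finite-dimensional domain. Such filtrations and their relation to compactifications are studied in \cite{Mo,JW}.

\begin{prop}\label{nec}
A finitely generated quasi-elliptic ring is a domain of dimension $d\ge n$ and has a divisorial valuation of finite volume. If it is $1$-quasi-elliptic, then $d=n$.
\end{prop}

\begin{proof}
By Lemma \ref{schur}, $B\simeq A\subset L$ is a domain, the operators $P,Q_i$ are algebraically independent, and $F$ is torsion free over $B$.

Suppose that $\Ord P$ and all $\Ord Q_i$ are at most $e$. If $b_1,\dots,b_s\in B$ are linearly independent over $k[P,Q]$, then the polynomials $1\circ b_lP^jQ^\beta$ are linearly independent over $k$. Their degrees are at most $e(j+|\beta|)+\mathrm{const}$. Counting dimensions gives $s\le e^n$, so $d=n$.

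It remains to construct the valuation. We use that $A\cap N=0$.

\emph{Step 1: reduction to algebraic series.} Popescu's theorem says that a regular homomorphism of Noetherian rings is a filtered colimit of smooth algebras. These can be taken \'etale over polynomial rings (\cite{Po}, \cite[Tags 07GC, 07CI]{St}). Apply this to $R_0=k[\xi,z]\to\Lambda$. Let $a_1,\dots,a_s$ generate $A$, with all $z^ea_l\in\Lambda$. The inclusion $R_0[z^ea_1,\dots,z^ea_s]\subset\Lambda$ factors through a map $\sigma:R\to\Lambda$, where $R$ is \'etale over a polynomial ring $R_0[Y]$ in finitely many variables.

Write $\sigma(Y)=y^0(\xi)+zy'$. Make $\Lambda'=k[\xi,Y'][[z]]$ an $R_0[Y]$-algebra by $Y\mapsto y^0+zY'$. By \'etaleness, $\sigma\bmod z$ lifts uniquely to $\sigma':R\to\Lambda'$. By the same uniqueness, the specialization $Y'\mapsto y'$ carries $\sigma'$ to $\sigma$.

We obtain a map $A\to\Lambda'[1/z]$ which specializes to the given inclusion. So it is injective, its image meets $z\Lambda'$ in zero, and the image contains an element of positive order. The image consists of series algebraic over $k(\xi,Y',z)$. Adding $Y'$ to the variables $\xi$, we may assume that $A$ is algebraic over $k(\xi,z)$.

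\emph{Step 2: linear growth.} We use Eisenstein's argument. Let $a\in\Lambda$ be a simple root of a polynomial $\Psi$ over $k[\xi,z]$. Take $e$ larger than the $z$-adic valuation of $\Psi'(a)$, and write $a=a^0+z^eb$ with $a^0\in k[\xi,z]$ and $b=\sum_{j\ge1}b_jz^j$. Taylor's formula gives an equation
$$c(\xi)\,b=z\,\Phi(\xi,z,b)$$
with polynomials $c\ne0$ and $\Phi$. By induction, $\deg b_j\le\alpha j$ for any integer $\alpha\ge0$ bounding the degree of $\Phi$ in $\xi$.

Choose one $\alpha$ for all generators of $A$. Give the $\xi_i$ weight $1$ and $z$ weight $-\alpha-1$. Then each element of $A[\xi,z^{\pm1}]$ has only finitely many monomials of weight above any given bound. So minus the largest weight is a valuation on $K(\xi,z)$. It is divisorial, being a finite extension of a monomial valuation of $k(\xi,z)$ with integer weights. Its restriction to $K$ is nontrivial, hence divisorial by Abhyankar's inequality. Let $v$ be this restriction, normalized.

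\emph{Step 3: the volume.} To $a\in A\setminus0$ attach the lexicographically largest monomial $\xi^\beta z^{-l}$ of its leading term. Here $l\ge0$, because $A\cap N=0$. So $a\in A_j$ implies $|\beta|+l=O(j)$. Elements with linearly independent exponents $(\beta,l)$ are algebraically independent, so these exponents lie in a lattice of rank at most $d$. Only $O(j^d)$ of them occur in $A_j$, and their number bounds $\dim A_j$.
\end{proof}

For the converse, fix $v$ of finite volume. By a \emph{chart} we mean an embedding $A\subset k[[u]]((t))$, $u=(u_1,\dots,u_{d-1})$, under which $v$ is the $t$-adic valuation, together with an element
$$p\in A\cap t^{-m}k[[u,t]]^\times,\quad m\ge1,\qquad\text{such that } t,u_1,\dots,u_{d-1}\in A[1/p].$$
Expansion at a general point $y\in C$ gives a chart. Indeed, choose $t\in K$ with $v(t)=1$, functions $u_i$ restricting to a transcendence basis of $k(C)$, and a nonconstant common denominator $p\in A$ for them. At a general $y$, the functions $t,u_i-u_i(y)$ are local parameters, $t^{-v(p)}p$ is a unit, and the generators of $A$ have no pole other than $C$.

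In a chart, let $\gr_jA\subset k[[u]]$ be the space of coefficients of $t^{-j}$ in elements of $A_j$. The next lemma is a standard argument about Newton--Okounkov bodies, cf.\ \cite{KK}.

\begin{lemma}\label{mult}
There is an integer $c\ge1$ such that every nonzero element of $\gr_jA$ has multiplicity at most $cj$.
\end{lemma}

\begin{proof}
For $a\in A\setminus 0$ put $\nu(a)=(j(a),\beta)$, where $j(a)=-v(a)$ and $u^\beta$ is the lowest monomial, in the degree-lexicographic order, of the coefficient of $t^{v(a)}$. The semigroup $\nu(A\setminus0)$ generates $\mathbb Z^d$.

Suppose that $I=|\det(\nu(a_1),\dots,\nu(a_d))|\ne0$. Choose $b_1,\dots,b_I\in A$ whose values represent the cosets of the lattice spanned by the $\nu(a_i)$. The products $b_la_1^{\gamma_1}\cdots a_d^{\gamma_d}$ have distinct values, so they are linearly independent. Counting those in $A_J$ gives
$$I\le j(a_1)\cdots j(a_d)\cdot d!\,\limsup_J J^{-d}\dim A_J .$$
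Fix such $a_1,\dots,a_d$ and replace each in turn by $a$. Cramer's rule gives $|\nu(a)|\le c\,j(a)$.
\end{proof}

\subsection{Construction of modules}

Let $p\in A\setminus k$. In characteristic zero the generic fibre of $p$ is geometrically reduced, so $A/(p-\lambda)$ is reduced for all but finitely many $\lambda\in k$. Choose distinct such $\lambda_1,\lambda_2,\dots$ and put
$$g_i=(p-\lambda_1)\cdots(p-\lambda_i),\qquad M_i=g_i^{-1}A,\qquad M=\bigcup_{i\ge0}M_i\subset K .$$

\begin{lemma}\label{compl}
Let $Z\subset M$ be a vector subspace such that $Z\cap A=0$ and each $Z_i=Z\cap M_i$ is finite-dimensional. Then there is an $A$-module $W$, with $A\subset W\subset M$, such that
$$M_i=(W\cap M_i)\oplus Z_i\qquad\text{for all } i .$$
Moreover, $\{b\in K:bW\subset W\}=A$.
\end{lemma}

\begin{proof}
We construct $A$-modules $A=W^0\subset W^1\subset\dots$ with $M_i=W^i\oplus Z_i$, and take their union. Given $W^i$, put $q=p-\lambda_{i+1}$ and $W'=W^i+q^{-1}A$. Since $q$ and $g_i$ generate the unit ideal,
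$$M_{i+1}=M_i+q^{-1}A,\qquad M_i\cap q^{-1}A=A .$$
Hence $M_{i+1}=W'+Z_i$ and $W'/W^i\simeq A/qA$.

The space $Z'=Z\cap W'$ has finite dimension $s$ and embeds in $W'/W^i$. As $A/qA$ is reduced, there are $s$ closed points of $\Spec A/qA$ such that the evaluation map $W'\to A/qA\to k^s$ is bijective on $Z'$. Its kernel $W^{i+1}$ is an $A$-module containing $W^i$, and $W'=W^{i+1}\oplus Z'$. Therefore $M_{i+1}=W^{i+1}\oplus Z_{i+1}$.

If $bW\subset W$, then $b,b^2\in M_i$ for some $i$. The element $a=g_ib\in A$ then satisfies $a^2\in g_iA$. Since $A/g_iA$ is reduced, $a\in g_iA$ and $b\in A$.
\end{proof}

\subsection{Arbitrary quasi-elliptic rings}

The following estimate lets us reduce the number of variables from $d$ to $n$.

\begin{lemma}\label{subst}
Let $2\le n\le d$. There are $y_n,\dots,y_{d-1}\in k[\xi_1][[z]]$ with the following property. For $r\ge1$ define $\theta:k[[u,t]]\to\Lambda$ by
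$$t\mapsto z^r,\qquad u_1\mapsto z+z^2\xi_1,\qquad u_i\mapsto z\xi_i\ \ (1<i<n),\qquad u_i\mapsto zy_i\ \ (n\le i<d).$$
If $g(u,0)$ is nonzero of multiplicity at most $e$, then $\theta(g)$ has $z$-adic valuation at most $3e$.
\end{lemma}

\begin{proof}
We use the following observation. Let $H\in k[Y_1,\dots,Y_{d-1}][[z]]$, and let $q$ be a polynomial in the $Y_l$ with $l\ne i$. If $Y_i-q$ divides the lowest coefficient of $H$ exactly $\mu$ times, then the substitution $Y_i\mapsto q+zY_i$ raises the valuation by at most $\mu$. Indeed, after the shift $Y_i\mapsto q+Y_i$ the lowest coefficient has a monomial of degree $\mu$ in $Y_i$, and $Y_i\mapsto zY_i$ is injective on monomials.

The series $g(zY_1,\dots,zY_{d-1},z^r)$ has valuation at most $e$, and its coefficient of $z^l$ has degree at most $l$. Substitute $Y_1\mapsto1+zY_1$. The valuation is now at most $2e$, and the bound on degrees persists. Put $Y_i=\xi_i$ for $i<n$. If $d=n$, we are done.

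Otherwise discard the terms divisible by $z^{3e+1}$, which do not affect the claim. The remaining coefficients have degree at most $3e$. Let $\tau_0=1$ and $\tau_s=4^s\tau_{s-1}$. At step $s=1,2,\dots$ substitute
$$Y_i\mapsto\xi_1^{\tau_s}+zY_i,$$
with $i$ running cyclically through $n,\dots,d-1$. The composites converge $z$-adically to a substitution $Y_i\mapsto y_i$ that does not depend on $g$ or $r$. Before step $s$ the degree in $\xi_1$ is at most $3e\tau_{s-1}$. So at that step $\mu\le3e\tau_{s-1}/\tau_s=3e\,4^{-s}$. The total increase of the valuation is at most $e$.
\end{proof}

\begin{theo}\label{all}
Let $n\ge2$, and let $A$ be a finitely generated algebra over an algebraically closed field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to a quasi-elliptic ring in $n$ variables.
\item $A$ is isomorphic to a quasi-elliptic ring in $n$ variables which is maximal commutative in $\hat D$ and whose spectral module has rank one.
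\item $A$ is a domain of dimension at least $n$ and has a divisorial valuation of finite volume.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{nec}, only $3\Rightarrow2$ remains. Choose a chart, take $c$ from Lemma \ref{mult}, and take $\theta$ from Lemma \ref{subst} with $r=3c+1$. If $a\in A$ and $v(a)=-j$, then
$$\ord\theta(a)\ge rj-3cj=j .$$
So $\theta$ identifies $A$ with a subring of $L$ such that $A\cap N=0$ and all $A\cap z^{-j}\Lambda$ are finite-dimensional.

The element $p$ is a unit of $L$ of order $rm$. The elements $u_1$, $u_1^r-t$ and $u_i$ ($1<i<n$) of $A[1/p]$ have leading terms $z$, $r\xi_1z^{r+1}$ and $\xi_iz$. Hence $A$ contains elements with leading coefficients $\xi_1,\dots,\xi_{n-1}$, and $A[1/p]$ is dense in $L$.

Let $h_i\in k[p]$ be the polynomial part of $g_i/p^e$. Then $h_i/g_i\to p^{-e}$ as $i\to\infty$. So $M$ is dense too, and $L=M+N$.

Now apply Lemma \ref{compl} to $Z=M\cap N$. It gives a Schur pair $(A,W)$ with $A\subset W\subset K$. If $b\in L$ and $bW\subset W$, then $b\in W\subset K$, so $b\in A$. Proposition \ref{pairs} completes the proof.
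\end{proof}

\subsection{Rings satisfying the growth condition}

We first describe finite volume for $d=2$. Let $Y$ be a smooth projective surface with a birational morphism to a projective closure of $\Spec A$, and let $Y^0\subset Y$ be the preimage of $\Spec A$. The \emph{boundary} $Y\setminus Y^0$ is the support of the pull-back $H$ of the hyperplane at infinity, which is nef and big. Every divisorial valuation that is negative somewhere on $A$ is given, for a suitable $Y$, by a smooth boundary curve $C$. Let $D_1,\dots,D_s$ be the other boundary curves.

\begin{lemma}\label{negdef}
The valuation of $C$ has finite volume if and only if the matrix $(D_i\cdot D_j)$ is negative definite. In this case there is an effective $\mathbb Q$-divisor $C^*=C+\sum\mu_iD_i$, orthogonal to all $D_i$, such that
\begin{equation}\label{eff}
\dv(a)-v(a)C^*\ge0\qquad\text{for all } a\in A\setminus0 .
\end{equation}
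\end{lemma}

\begin{proof}
Suppose the matrix is negative definite. Then orthogonality determines $C^*$, and any combination $\Delta$ of the $D_i$ with all $\Delta\cdot D_i\le0$ is effective. Apply this to $C^*-C$, and to the part of $\dv(a)-v(a)C^*$ supported on the $D_i$. We get $\mu_i\ge0$ and \eqref{eff}. Thus $\dim A_j\le h^0(\lfloor jC^*\rfloor)=O(j^2)$.

Suppose it is not. Its off-diagonal entries are nonnegative, so by the Perron--Frobenius theorem some nonzero effective combination $\Delta$ of the $D_i$ has all $\Delta\cdot D_i\ge0$. These inequalities are rational, so we may take $\Delta$ integral. It is nef, and $H\cdot\Delta\ge1$ by the Hodge index theorem. For each $l\ge1$ we get $h^0(j(H+l\Delta))\ge lj^2$ when $j\gg0$. Multiplication by a fixed nonzero element of the conductor of $A$ embeds these spaces in $A_{c_1j+c_2}$, with $c_1,c_2$ independent of $l$. So the volume is not finite.
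\end{proof}

We now let $d=n$ and consider two cases.
\begin{itemize}
\item[(a)] $n=2$, and $v$ is any divisorial valuation of finite volume.
\item[(b)] The field $k$ is uncountable and $\Spec A=\bar X\setminus C$. Here $\bar X$ is an integral projective variety, $C$ is the irreducible support of an ample effective Cartier divisor and is not contained in the singular locus, and $v$ is the valuation of $C$.
\end{itemize}
In case (b) the volume is also finite, since $A_j$ consists of sections of the $j$-th multiple of that divisor on the normalization of $\bar X$.

\begin{lemma}\label{jets}
In both cases there are a chart, positive integer weights $\omega_i$ of the variables $u_i$, with $\omega_1=1$ if $n=2$, and constants $\rho>0$, $c\ge0$, such that for all $j\ge0$:
\begin{enumerate}
\item every nonzero element of $\gr_jA$ contains a monomial of weight at most $\rho j$;
\item $\gr_jA$ projects onto the span of the monomials of weight at most $\rho j-c$.
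\end{enumerate}
\end{lemma}

\begin{proof}
In any chart, the elements $p$ and $tp^e\in A$ ($e\gg0$) have coprime pole orders. So $\gr_jA$ contains a unit of $k[[u]]$ for all large $j$. After enlarging $c$, it is therefore enough to prove item 2 for $j$ in one arithmetic progression.

(a) Take a chart at a general point $y\in C$ and put $\rho=C^*\cdot C$. Intersecting \eqref{eff} with $C$ gives item 1. Applying item 1 to $u_1p^e$ gives $\rho>0$, so $C^*$ is nef.

Let $H_0$ be ample on $Y$, and choose $\Theta\sim K_Y+C+H_0$ not containing $C$. Whenever $jC^*$ is integral, Kodaira vanishing shows that
$$H^0(Y,\Theta+jC^*)\to H^0\bigl(C,K_C+(H_0+jC^*)|_C\bigr)$$
is surjective. The target generates jets of order $\rho j-1$ at every point. Choose $b\in A\setminus0$ with $bH^0(Y^0,\Theta)\subset A$. Then $bH^0(Y,\Theta+jC^*)\subset A_{j-v(b)}$. For general $y$ the function $t^{-v(b)}b$ is a unit at $y$, and item 2 follows.

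(b) Let $H$ be a very ample divisor with support $C$ and multiplicity $m$ along it. Choose general $a_1,\dots,a_{n-2}\in H^0(\bar X,H)\subset A$. By Bertini's theorem they cut out, on the normalization $C_0$ of $C$, a chain of normal irreducible varieties $C_0\supset C_1\supset\dots\supset C_{n-2}$. Let $\Gamma\subset C$ be the image of the curve $C_{n-2}$, let $\delta=H\cdot\Gamma$, and let $y\in\Gamma$ be general.

Choose $p\in H^0(\bar X,H)$ not vanishing at $y$ as a section, and put $u_i=a_i/p$ for $i\le n-2$. Complete these to local parameters by $u_{n-1}$ and a local equation $t$ of $C$, both regular where the section $p$ is nonzero. This is a chart. Put
$$\omega=(\delta,\dots,\delta,1),\qquad\rho=\delta/m .$$

A nonzero section $\sigma$ of $jH$ on $C_i$ has weighted order at most $\delta j$ at $y$. On the curve $C_{n-2}$ this holds by degree. For smaller $i$, write $\sigma=a_{i+1}^l\sigma'$ with $\sigma'$ nonzero on $C_{i+1}$; descending induction gives the bound $\delta l+\delta(j-l)$. If $v(a)=-j$, then $a^m$ is a section of $jH$ on the normalization of $\bar X$ with nonzero pull-back to $C_0$. This proves item 1.

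By Serre vanishing and Riemann--Roch on $\Gamma$, there is $c\ge0$ such that, for all $l$, sections in $H^0(\bar X,lH)$ attain on $\Gamma$ every order of vanishing at $y$ between $0$ and $\delta l-c$. Let $\beta=(\beta',\beta_{n-1})$ satisfy $\omega\cdot\beta\le\delta j-c$. Multiply $a_1^{\beta_1}\cdots a_{n-2}^{\beta_{n-2}}$ by a section of $(j-|\beta'|)H$ of order $\beta_{n-1}$ on $\Gamma$. Up to a constant, this gives an element $u^\beta+\dots$ of $\gr_{mj}A$ whose other monomials have lexicographically larger $(|\beta'|,\beta_{n-1})$. Item 2 follows by triangularity.
\end{proof}

\begin{theo}\label{growth}
In cases (a) and (b), for every sufficiently large integer $r$ there is an isomorphism $\iota$ of $A$ onto a $1$-quasi-elliptic ring $B$ in $n$ variables such that $B$ is maximal commutative in $\hat D$ and
$$\Ord\iota(a)=-r\,v(a)\qquad\text{for all } a\in A\setminus0 .$$
For $n=2$ the ring $B$ is strongly admissible of rank $r$ in the sense of \cite{Z1}.
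\end{theo}

\begin{proof}
Take the chart and constants of Lemma \ref{jets}, and let $r\ge\max\{2,\,c+\rho(m+1)\}$.

\emph{Step 1: one module for each residue modulo $r$.} Fix an integer $0\le b<r$. Let $F_b$ be the span of the monomials $u^\beta t^{-i}$ with $\omega\cdot\beta\le ri+b$. Let $N_b\subset k[[u]]((t))$ consist of the series containing none of them, so that $N_b\supset tk[[u,t]]$. Filter everything by the order of the pole in $t$. We construct an $A$-module $W_b$, with $A\subset W_b\subset M$, whose projection to $F_b$ is an isomorphism of filtered spaces.

For $i\ge0$ let $\kappa(i)\ge0$ be the least integer such that $\rho(i+m\kappa(i))-c\ge ri+b$. It is nondecreasing in $i$ and tends to infinity. By minimality and the choice of $r$,
\begin{equation}\label{gap}
\rho(l+m\kappa(i))\le ri+b+c+\rho m+\rho(l-i)\le rl+b\qquad\text{for } l>i .
\end{equation}
The space $\gr_lM_\kappa$ equals $\gr_{l+m\kappa}A$ times a unit of $k[[u]]$. So item 1 of Lemma \ref{jets} and \eqref{gap} give
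\begin{equation}\label{low}
M_{\kappa(i)}\cap N_b\subset t^{-i}k[[u,t]] .
\end{equation}
In particular this intersection is finite-dimensional. Item 1 also gives $A\cap N_b=0$. Let $W_b$ be the module of Lemma \ref{compl} for $Z=M\cap N_b$. Then $W_b\cap N_b=0$.

By item 2 of Lemma \ref{jets}, $\gr_lM_{\kappa(l)}$ projects onto the span of the monomials of weight at most $rl+b$. Using this for $l=i,i-1,\dots,0$, we see that each element of $t^{-i}k[[u,t]]$ is congruent modulo $N_b$ to some $w\in M_{\kappa(i)}$ with pole order at most $i$. Write $w=w'+w''$ with $w'\in W_b$ and $w''\in M_{\kappa(i)}\cap N_b$. By \eqref{low}, $w'$ also has pole order at most $i$, as required.

\emph{Step 2: assembling the modules.} For $\epsilon\in k$ define $\theta_\epsilon:k[[u]]((t))\to L$ by
$$t\mapsto z^r,\qquad u_i\mapsto(z\xi_i)^{\omega_i}+\epsilon z\xi_i .$$
Let $e_1,\dots,e_s$ be the monomials $\xi^\gamma z^{-b}$ with $0\le\gamma_i<\omega_i$ and $0\le b<r$, and put $b_l=\ord e_l$. Each monomial of $k[\xi,z^{\pm1}]$ is uniquely of the form $e_l\theta_0(u^\beta t^{-i})$. It has degree $\deg e_l+ri$, and it lies in $F$ exactly when $u^\beta t^{-i}\in F_{b_l}$.

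Filter $\bigoplus_lW_{b_l}$ by assigning the degree $\deg e_l+ri$ to pole order $i$ in the $l$-th summand. Consider the filtered map
$$\Psi_\epsilon:\bigoplus_lW_{b_l}\to L,\qquad (w_l)\mapsto\sum_l\tilde e_l\,\theta_\epsilon(w_l),\qquad\tilde e_l=e_l\exp(z^l),$$
and compose it with the projection to $F$. The exponentials do not affect the associated graded map. In each degree that map is a finite matrix with entries polynomial in $\epsilon$, and by Step 1 it is invertible at $\epsilon=0$.

If $n=2$, take $\epsilon=0$. Otherwise $k$ is uncountable, and we take $\epsilon\ne0,-1$ at which all these matrices are invertible. Write $\theta=\theta_\epsilon$, and let $W$ be the image of $\Psi_\epsilon$. Then $W$ is a $\theta(A)$-module, $L=W\oplus N$, and the projection $F\to W$ does not raise degrees.

\emph{Step 3: the ring.} The leading term of $\theta(u_i)$ is a nonzero multiple of $z\xi_i$, and $\deg\theta(a)=-rv(a)$. Take $S$ from Lemma \ref{sato} and put $\iota(a)=S\theta(a)S^{-1}\in\hat D$. Since $\Ord S^{\pm1}\le0$, we have $\Ord\iota(a)=-rv(a)$.

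For $e\gg0$, constant multiples of $\iota(p)$ and $\iota(u_ip^e)$ serve as $P$ and $Q_i$ in the definition of a $1$-quasi-elliptic ring. The operators $\iota(p)$ and $\iota(tp^e)$ have constant leading coefficients and satisfy $\ord=\Ord$. The greatest common divisor of their orders is $r$, and $r$ divides every value of $\Ord$ on $B$. For $n=2$ this is strong admissibility with rank $r$.

\emph{Step 4: maximality.} The field $\theta(K)$ is algebraic over $k(\xi,z)$. The series $\exp(z),\dots,\exp(z^s)$ are algebraically independent over $k(\xi,z)$. Hence the $\tilde e_l\in W$ are algebraically independent over $\theta(K)$, and $s\ge2$.

Let $a\in L$ satisfy $aW\subset W$. Then $a\tilde e_1$ and $a\tilde e_2$ are linear forms $\ell_1,\ell_2$ in the $\tilde e_l$ over $\theta(K)$. The relation $\ell_1\tilde e_2=\ell_2\tilde e_1$ forces $a\in\theta(K)$. So $a$ preserves each $\theta(W_b)$, and $a\in\theta(A)$ by Lemma \ref{compl}. Now apply Proposition \ref{pairs}.
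\end{proof}

\begin{corol}\label{surfaces}
For a finitely generated algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to a $1$-quasi-elliptic ring in two variables.
\item $A$ is isomorphic to a maximal commutative, strongly admissible, $1$-quasi-elliptic ring in two variables.
\item $A$ is a domain of dimension two, and the normalization of $\Spec A$ is the complement of an irreducible curve in a normal proper algebraic space.
\end{enumerate}
\end{corol}

\begin{proof}
By Proposition \ref{nec} and Theorem \ref{growth}, conditions 1 and 2 both say that $A$ is a domain of dimension two with a divisorial valuation of finite volume. A curve on a smooth projective surface can be contracted to points of a normal algebraic space if and only if its intersection matrix is negative definite \cite[Corollary 6.12]{Ar}. Also, a normal proper algebraic space of dimension two has a projective resolution. So Lemma \ref{negdef} gives the equivalence with condition 3.
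\end{proof}

\section{Examples}

\begin{ex}
Minus the total degree is a divisorial valuation of finite volume on $k[y_1,\dots,y_d]$. By Theorem \ref{all}, for every $d\ge2$ this polynomial ring is a maximal quasi-elliptic ring in \emph{two} variables. So without the growth condition there is no analogue of the Burchnall--Chaundy relation.
\end{ex}

\begin{ex}\label{glued}
We glue two lines in the plane, a construction of the type treated in \cite{Fe}. Put
$$B=\{g\in k[\partial_1,\partial_2]:\ g(s,0)=g(s^2,1)\text{ for all } s\}.$$
This ring contains all polynomial multiples of $P=\partial_2^2-\partial_2$. The operators $P$, $\partial_1P$ and $\partial_2P$ show that it is $1$-quasi-elliptic and strongly admissible. It also contains $g_0=\partial_1^2(1-\partial_2)+\partial_1\partial_2$, and $P$ divides $(\partial_1^2-g_0)(\partial_1-g_0)$. So $k[\partial_1,\partial_2]$ is finite over $B$. Hence $B$ is finitely generated, with normalization $k[\partial_1,\partial_2]$.

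Suppose that $\Spec B=\bar X\setminus C$, where $\bar X$ is projective and $C$ is an irreducible curve not contained in the singular locus. The normalization of $\bar X$ is then $\mathbb A^2$ together with one irreducible curve, along which $\partial_2$ has a pole. So the divisor of $\partial_2/(\partial_2-1)$ is $\ell_0-\ell_1$, where $\ell_i$ is the closure of the line $\partial_2=i$.

The curves $\ell_0$ and $\ell_1$ map onto the same curve $\ell\subset\bar X$, with degrees $2$ and $1$. An ample divisor $H$ would thus satisfy $2H\cdot\ell=H\cdot\ell$, which is impossible. So $B$ comes from no datum of \cite[Definition 3.10]{Z1}. The step of \cite{Z1} that fails here is Lemma 3.8, on finite generation of the Rees algebra.
\end{ex}

\begin{ex}
The Rees algebra can also fail to be finitely generated for a maximal ring with smooth spectrum. Following Zariski (cf.\ \cite[\S2.3]{La}), let $Y$ be the blow-up of $\mathbb P^2_{\mathbb C}$ at ten very general points of a smooth cubic. Let $D$ be the strict transform of the cubic and $C$ a general line. Then $4C+D$ is ample and $D^2=-1$.

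Theorem \ref{growth} realizes the ring of functions on $Y\setminus(C\cup D)$ as a maximal, strongly admissible, $1$-quasi-elliptic ring. Up to rescaling, its filtration by $\Ord$ is given by the spaces $H^0(Y,jC^*)$, where $C^*=C+3D$. This divisor is nef and big, and its restriction to $D$ is a non-torsion class of degree zero. So it is not semiample, and $\bigoplus_jH^0(Y,jC^*)$ is not finitely generated \cite[Theorem 2.3.15]{La}.
\end{ex}

\begin{ex}
The choice of the embedding in Section 4 matters: the necessary condition $A\cap N=0$ does not guarantee that a Schur pair exists. Let $n=2$, $\xi=\xi_1$ and
$$a=z^{-2},\qquad b=z^{-3}(1+\xi z^6)^{1/2},\qquad A=k[a,b]=k[\xi,a]\oplus k[\xi,a]\,b .$$
Then $b^2=a^3+\xi$ and $A\cap N=0$. Suppose $(A,W)$ is a Schur pair. Elements $w_0,w_1\in W$ with leading terms $1,z^{-1}$ form a basis of $W$ over $k[\xi,a]$. Comparing orders gives
$$bw_0=\alpha w_0+(a-\gamma)w_1,\qquad\alpha\in k[\xi,a],\quad\gamma\in k[\xi].$$
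Compute the coefficient of $w_0$ in $b^2w_0$ and put $a=\gamma$. This gives $\alpha(\xi,\gamma)^2-\gamma^3=\xi$, so $\gamma$ is not constant. But Davenport's inequality \cite{Da} says that a nonzero difference $\alpha^2-\gamma^3$ with nonconstant $\gamma$ has degree at least $\frac12\deg\gamma+1$. This is a contradiction.
\end{ex}

\end{document}
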